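\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\QH}{\mathbb{H}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Vr}{V_{\mathrm{reg}}}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\UG}{U}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Ad}{Ad}
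\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Smoothness conditions in arbitrary cohomogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the least dimension of an analytic submanifold of the slice on which one can test whether an invariant metric, given on the regular part of a proper action, extends smoothly. In cohomogeneity $k$ it is $k+1$ if there is a wall of singular orbits, and $k$ otherwise. In cohomogeneity one a single 2-plane suffices, except for the slice representation of $\Sp(1)$ on $\QH$, where the number of planes needed is unbounded.
\end{abstract}

\maketitle

\section*{Introduction}

Metrics with a large isometry group are usually written down only on the union of the principal orbits, and one has to decide afterwards whether they close up smoothly. In cohomogeneity one, Verdiani and Ziller \cite{VZ1} reduced this question to the 2-planes in a slice that contain a fixed normal geodesic. Their procedure uses one plane for each irreducible summand in the isotropy representation of the normal sphere, hence up to four planes, and it underlies their work on initial value problems \cite{VZ2}. Here we find the optimal form of this reduction, for proper actions of any cohomogeneity.

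\smallskip

Near any orbit, a proper action of a Lie group $G$ is modeled on $M=G\times_KV$, where $K$ is compact and acts orthogonally on $V=\R^n$. We assume that $K$ acts nontrivially, since otherwise all orbits are principal, and let $k=\dim V/K$ be the cohomogeneity. If $\fm$ is an $\Ad_K$ invariant complement of $\fk\subset\fg$, action fields identify $TM$ along $V$ with $\fm\oplus V$. An invariant metric on the regular part is then a smooth $K$ equivariant map
$$g\colon \Vr\to U=S^2(\fm\oplus V)^*$$
with positive definite values, where $\Vr$ is the union of the principal orbits. We call $g$ \emph{smooth along} a submanifold $S\subset V$ if its restriction to $S\cap\Vr$ extends to a smooth positive definite map on $S$. A submanifold, or a family of submanifolds, \emph{detects smoothness} if every $g$ that is smooth along it extends to a smooth metric on $M$.

For $y\in V$, let $\nu_y$ be the normal space of the orbit $Ky$, and $W_y$ the orthogonal complement in $\nu_y$ of the vectors fixed by the stabilizer $K_y$. A \emph{wall} is an orbit type stratum whose image in $V/K$ has codimension one. Thus $y$ lies on a wall if and only if $K_y$ is transitive on the unit sphere $\Sph^\ell\subset W_y$. The wall is \emph{singular} if $\ell\ge1$, and \emph{of type $\Sp(1)$} if the identity component of $K_y$ acts on $W_y$ as $\Sp(1)$ does on $\QH$.

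\begin{main}\label{A}
Let $M=G\times_KV$ have cohomogeneity $k$. The least dimension of a closed real analytic submanifold of $V$ that detects smoothness is $k+1$ if there is a singular wall, and $k$ otherwise. More precisely, for almost every $x\in V$ smoothness is detected by:
\begin{itemize}
\item[(a)] the subspace $\nu_x$, if there is no singular wall;
\item[(b)] the subspace $\nu_x\oplus\R v_1$, for almost every $v_1\in V$, if there is a singular wall but none of type $\Sp(1)$;
\item[(c)] the parabolic cylinder $\{p+sv_1+s^2v_2\mid p\in\nu_x,\ s\in\R\}$, for almost every $(v_1,v_2)\in V\times V$, if there is a wall of type $\Sp(1)$.
\end{itemize}
\end{main}

The extra dimension can be traded for explicit conditions at the walls. Let $y$ lie on a singular wall, let $e\in W_y$ be a unit vector and $H$ its stabilizer in $K_y$. Fix a biinvariant inner product on $\fk$, and choose $X_1,\dots,X_\ell\in\fk_y\cap\fh^\perp$ such that the vectors $X_ie$ are orthonormal. As we will see, the fixed space $U^H$ is the direct sum of the eigenspaces
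\begin{equation}\label{Ud}
U_d=\Big\{\xi\in U^H\ \Big|\ -\sum_iX_i^2\,\xi=d(d+\ell-1)\,\xi\Big\},\qquad d=0,1,2,\dots
\end{equation}
For small $t\neq0$ we have $g(y+te)\in U^H$, and we write $g_d(t)$ for its component in $U_d$.

\begin{main}\label{B}
For almost every $x\in V$ the following holds. An invariant metric $g$ on the regular part extends to a smooth metric on $M$ if and only if it is smooth along $\nu_x$ and, at every point of every singular wall, $g_d(t)=O(t^d)$ for all $d$.
\end{main}

In other words, the strata of codimension at least two in the orbit space impose no conditions beyond smoothness along one $k$-dimensional subspace. Theorem \ref{B}, and the sufficiency in Theorem \ref{A}, hold with the same proof for any invariant tensor.

In cohomogeneity one we can say exactly which planes work. Let $c(t)=te$ be the normal geodesic and $K_0$ the identity component of $K$. Unless $K_0$ acts as $\Sp(1)$, the stabilizer of $e$ in $K_0$ has a unique irreducible summand $\fp_1\subset e^\perp$ of largest dimension.

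\begin{main}\label{C}
Let $M=G\times_KV$ have cohomogeneity one, with $\dim V\ge2$.
\begin{itemize}
\item[(a)] If $K_0$ does not act as $\Sp(1)$, then any single 2-plane through $c$ that is not orthogonal to $\fp_1$ detects smoothness. The remaining planes through $c$, even taken together, do not.
\item[(b)] Let $K=\Sp(1)$ and $V=\QH$, and let $\mu\ge1$ be the largest weight of $K$ on $\fm\oplus V$. Then $m$ distinct 2-planes through $c$ detect smoothness if and only if $m>\mu$.
\end{itemize}
\end{main}

Thus, in case (a), just one of the circles used in \cite{VZ1} already produces all the conditions. Part (b) corrects the reduction to a fixed finite list of planes in \cite[Section 2]{VZ1}: for $K=\Sp(1)$ the three planes prescribed there do not suffice when $\mu\ge3$, see Example 1. The criterion of \cite{VZ1} in terms of \emph{all} planes through $c$ remains valid.

\smallskip

For $k=1$, Theorem \ref{B} is in substance the criterion of Eschenburg and Wang \cite{EW}, written in terms of spherical harmonics. In higher cohomogeneity the closest results we know of concern polar actions, where $\nu_x$ is a section. For invariant functions there is the smooth Chevalley theorem \cite{Da,PT}. Mendes \cite{Me} showed that Weyl group invariant tensors on a section admit invariant extensions. For the adjoint representation, Khoroshkin, Nazarov and Vinberg \cite{KNV} described the restrictions of equivariant polynomial maps to a Cartan subalgebra by divisibility conditions at the walls. We make no polarity assumption. As in \cite{Da}, we show that differentiation preserves smoothness along $\nu_x$ and then iterate. What replaces polarity is the symmetry of the shape operators of a principal orbit.

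\smallskip

Section 1 collects facts about the normal spaces $\nu_x$. In Section 2 we remove the strata of higher codimension, and in Section 3 we study a single wall. Section 4 contains examples. Theorems \ref{A} and \ref{B} are proved in Section 5, and Theorem \ref{C} in Section 6.

\section{Preliminaries}

We refer to \cite{Br} for slices and orbit types. From now on $U$ may be any finite dimensional orthogonal representation of $K$, and a \emph{covariant} is a smooth equivariant map $F\colon\Vr\to U$. Smoothness along a submanifold is defined as before, without positivity. Let $\Omega(F)$ be the largest open subset of $V$ to which $F$ extends smoothly. It is invariant and contains the dense set $\Vr$. Since $G\times V\to M$ is a surjective submersion, an invariant tensor extends smoothly to $M$ if and only if its covariant satisfies $\Omega(F)=V$. We denote by $\cH^j$ the $j$-dimensional Hausdorff measure.

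Since $\fk$ acts by skew symmetric maps,
\begin{equation}\label{crit}
y\in\nu_x\iff x\in\nu_y\iff y\text{ is a critical point of }\langle x,\cdot\,\rangle\text{ on }Ky.
\end{equation}
Hence $\nu_x$ meets every orbit. In particular, a smooth extension of a metric is positive definite as soon as it is so along $\nu_x$, and we can ignore positivity when proving that a condition is sufficient. We also have
\begin{equation}\label{sym}
\langle Xy,Yx\rangle-\langle Yy,Xx\rangle=\langle[X,Y]y,x\rangle=0\qquad\text{for }y\in\nu_x,\ X,Y\in\fk.
\end{equation}

Let $x$ be regular and $\nu=\nu_x$. Then $x\ne0$, $\dim\nu=k$, and $K_x$ fixes $\nu$ pointwise. Choose $Z_1,\dots,Z_{n-k}\in\fk$ such that the vectors $Z_ix$ are an orthonormal basis of $\fk x$, and set
\begin{equation}\label{Bmat}
B(p)=\big(\langle Z_ip,Z_jx\rangle\big)_{ij},\qquad p\in\nu.
\end{equation}
This matrix is linear in $p$, it is symmetric by \eqref{sym}, and $B(x)$ is the identity. On the dense set where $\det B(p)\neq0$, the map $K\times\nu\to V$ is a submersion. Therefore the regular points are dense in $\nu$.

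A point $y\in\nu_x$ on a wall is called \emph{simple} if $\nu_x\cap\fk y=0$. A regular point $x$ is called \emph{generic} if $\cH^{k-1}$-almost every point of $\nu_x\setminus\Vr$ is a simple wall point. The next lemma is in the spirit of the results on generic horizontal geodesics in \cite{LT}.

\begin{lemma}\label{generic}
Almost every $x\in V$ is generic.
\end{lemma}

\begin{proof}
There are finitely many orbit types. Let $\Sigma$ be a non-principal stratum and $j=\dim\Sigma/K\le k-1$. The vector bundle
$$I=\{(y,x)\mid y\in\Sigma,\ x\in\nu_y\}$$
has total dimension $n+j$. By \eqref{crit}, the fiber of the projection $I\to V$ over $x$ is $\nu_x\cap\Sigma$. By Sard's theorem, for almost every $x$ the projection is a submersion along this fiber, which is then empty or a submanifold of dimension $j$. If $j\le k-2$, it is $\cH^{k-1}$-null.

Now let $j=k-1$. For $(y,x)\in I$, formula \eqref{sym} shows that
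\begin{equation}\label{beta}
\beta_x(Xy,Yy)=\langle Xy,Yx\rangle
\end{equation}
is a well defined symmetric form on $\fk y$. Its kernel is $\nu_x\cap\fk y$. It is linear in $x\in\nu_y$ and positive definite for $x=y$. Hence the pairs for which it is degenerate form a null set in $I$. By Fubini's theorem, applied where $I\to V$ is a submersion, this set meets almost every fiber in a null set.
\end{proof}

\section{Reduction to the walls}

We need a division lemma. It is an elementary case of Malgrange division for matrices, for which see \cite{De}, and we include the proof by Fourier transform.

\begin{lemma}\label{division}
Let $B(u)$, $u\in\R^{k-1}$, be a smooth family of real symmetric $r\times r$ matrices, and let $\omega\colon\R\times\R^{k-1}\to\R^r$ be smooth. Suppose that, for a dense set of $u$, the vector $\omega(t,u)$ lies in the image of $t+B(u)$ for every $t$. Then $\omega=(t+B(u))\,\zeta$ for a smooth map $\zeta$.
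\end{lemma}

\begin{proof}
The solution is unique on the dense set where $t+B(u)$ is invertible, so it is enough to construct it for bounded $t$. Multiplying by a cutoff function of $t$ preserves the hypothesis. We may thus assume that $\omega(t,u)=\int e^{i\tau t}\,\hat\omega(\tau,u)\,d\tau$, where $\hat\omega$ and its $u$-derivatives decay rapidly in $\tau$, locally uniformly in $u$. Inserting the identity
$$e^{i\tau t}-e^{-i\tau B}=(t+B)\ i\int_0^\tau e^{i\sigma t}e^{-i(\tau-\sigma)B}\,d\sigma$$
and taking real parts, we obtain $\omega(t,u)=(t+B(u))\,\zeta(t,u)+\rho(u)$. The matrix $e^{isB(u)}$ is unitary, so by Duhamel's formula its $u$-derivatives grow at most polynomially in $s$. Hence $\zeta$ and $\rho$ are smooth.

For $u$ in the given dense set, $\rho(u)$ lies in the image of $t+B(u)$ for every $t$. It is therefore orthogonal to every eigenspace of $B(u)$, and so it vanishes. By continuity $\rho=0$.
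\end{proof}

\begin{proposition}\label{hartogs}
Let $x$ be regular, and let $F$ be a covariant which is smooth along $\nu=\nu_x$. If $E=\nu\setminus\Omega(F)$ satisfies $\cH^{k-1}(E)=0$, then $\Omega(F)=V$.
\end{proposition}

\begin{proof}
Set $\Omega=\Omega(F)$ and let $f\colon\nu\to U$ be the smooth extension along $\nu$. By density, $f=F$ on $\nu\cap\Omega$. We first show that the covariant $DF$, with values in $\Hom(V,U)$, is again smooth along $\nu$.

The derivatives of $F$ in the directions of $\nu$ are those of $f$. It remains to consider $\zeta_j(p)=DF_p(Z_jx)$ for $p\in\nu\cap\Omega$. Equivariance gives $DF_p(Z_ip)=Z_i\cdot F(p)$. Splitting $Z_ip$ according to $V=\fk x\oplus\nu$, we get
$$\sum_jB_{ij}(p)\,\zeta_j(p)=Z_i\cdot f(p)-Df_p\big((Z_ip)^\nu\big)=:\omega_i(p),$$
and $\omega_i$ is smooth on all of $\nu$. Write $p=tx+u$ with $u\in\nu\cap x^\perp\simeq\R^{k-1}$, so that $B(p)=t+B(u)$. The projection of $E$ to $\nu\cap x^\perp$ is a null set. Hence for a dense set of $u$ the whole line $\R x+u$ lies in $\Omega$, and along such a line $\omega$ is in the image of $B$. By Lemma \ref{division}, applied to each coordinate of $U$, there is a smooth solution on $\nu$. It agrees with $\zeta$ where $B$ is invertible, and hence on all of $\nu\cap\Omega$. This proves the claim.

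By induction, every derivative $D^jF$ is smooth along $\nu$. Since $|D^jF|$ is invariant and $K\nu=V$, it is bounded on bounded subsets of $\Omega$.

The complement $V\setminus\Omega=KE$ is the image of $K/K_x\times E$ under the smooth map $K/K_x\times\nu\to V$, and $\dim K/K_x=n-k$. Thus $\cH^{n-1}(V\setminus\Omega)=0$. Consequently every segment has arbitrarily small translates contained in $\Omega$. It follows that each $D^jF$ is Lipschitz on bounded subsets of $\Omega$, and extends continuously to $V$. The identity
$$D^jF(q)-D^jF(p)=\int_0^1D^{j+1}F\big(p+s(q-p)\big)(q-p)\,ds$$
then holds for all $p,q\in V$ by continuity, so the extension is smooth.
\end{proof}

\section{Smoothness on surfaces}

In the first two parts of this Section, $L$ is a compact Lie group acting orthogonally on $W=\R^{\ell+1}$, transitively on the unit sphere. We fix a unit vector $e$ with stabilizer $H$. Covariants refer to $L$ and are defined on a punctured ball in $W$. A \emph{harmonic covariant} is an equivariant polynomial map $W\to U$ with harmonic components.

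\subsection{Conditions along a line}

The next two lemmas are a version, with parameters, of the criterion in \cite{EW}.

\begin{lemma}\label{harm}
Let $\ell\ge1$. Evaluation at $e$ is an isomorphism from the space of harmonic covariants onto $U^H$. It maps those which are homogeneous of degree $d$ onto the space $U_d$ in \eqref{Ud}.
\end{lemma}

\begin{proof}
Evaluation at $e$ identifies the equivariant maps $\Sph^\ell\to U$ with $U^H$. This finite dimensional space of maps is preserved by the projections onto the spherical harmonics of each degree, which gives the first claim.

For $Y\in\fl$ we have
$$\sum_i\langle X_i^2e,Ye\rangle=\sum_i\langle X_ie,[Y,X_i]e\rangle=0,$$
since the middle sum is the trace of a skew symmetric endomorphism of $\fl\cap\fh^\perp$. Thus $\sum X_i^2e=-\ell e$. If $h$ is a harmonic covariant of degree $d$, differentiating $h(\exp(sX_i)e)=\exp(sX_i)h(e)$ twice gives
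$$\sum_iX_i^2\,h(e)=\sum_iD^2h_e(X_ie,X_ie)-\ell\,Dh_e(e)=-\big(d(d-1)+\ell d\big)h(e).$$
These eigenvalues are distinct for distinct $d$.
\end{proof}

\begin{lemma}\label{line}
Let $F(u,w)$ be a smooth family of covariants, where $u$ is a parameter. Let $\gamma(u,t)$ be a smooth family of curves with $\gamma(u,0)=0$ and $\partial_t\gamma(u,0)\neq0$, and assume that $F(u,\gamma(u,t))$ extends smoothly across $t=0$.
\begin{itemize}
\item[(a)] The map $f(u,t)=F(u,te)$ extends smoothly across $t=0$. In particular, if $\ell=0$, then $F$ extends smoothly.
\item[(b)] If $\ell\ge1$, then $F$ extends smoothly across $w=0$ if and only if the $U_d$ component of $f(u,t)$ is $O(t^d)$ for all $u$ and $d$. This holds as soon as each $F(u,\cdot\,)$ extends smoothly.
\item[(c)] If $F(u,\cdot\,)$ does not extend smoothly for some fixed $u$, then
$$|w|^{2m}F(u,w)=h(w)+|w|^2R(w)$$
with $m\ge1$, $R$ smooth, and $h\ne0$ a harmonic covariant.
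\end{itemize}
\end{lemma}

\begin{proof}
(a) Write $\gamma=t\,\sigma(u,t)$ with $\sigma$ smooth and nonzero. Using $t|\sigma|$ as a new parameter, we may assume that $|\sigma|=1$. Locally $\sigma=\kappa(u,t)e$ with $\kappa$ a smooth map into $L$, and then $f=\kappa^{-1}F(u,\gamma)$.

(b) Choose a basis $h_1,\dots,h_r$ of the harmonic covariants, with $h_i$ homogeneous of degree $d_i$, and write $f=\sum f_i(u,t)\,h_i(e)$. By equivariance,
$$F(u,w)=\sum_if_i(u,|w|)\,h_i(w/|w|).$$
Taking $w=-te$ shows that $f_i(u,-t)=(-1)^{d_i}f_i(u,t)$. If $f_i=O(t^{d_i})$ for each $u$, then $f_i/t^{d_i}$ is smooth and even in $t$. By Whitney's theorem \cite{Wh} it equals $\phi_i(u,t^2)$ with $\phi_i$ smooth, and so $F=\sum\phi_i(u,|w|^2)\,h_i(w)$ is smooth.

Conversely, suppose that $F(u,\cdot\,)$ is smooth. Its Taylor polynomial of degree less than $d$ is equivariant, and restricts on each sphere to a sum of spherical harmonics of degree less than $d$. Its value at $te$ therefore has no component in $U_d$.

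(c) Let $m$ be the least integer with $t^{2m}f_i=O(t^{d_i})$ for all $i$. By (b) we have $m\ge1$ and $|w|^{2m}F=\sum\phi_i(|w|^2)\,h_i(w)$. By minimality some $\phi_i(0)$ is nonzero. Take $h=\sum\phi_i(0)\,h_i$.
\end{proof}

\subsection{Nondegenerate surfaces}

Let $\ell\ge1$. Extend the inner product bilinearly to $W_\C$, and let $\cC\subset W_\C$ be the cone of null vectors. It is irreducible if $\ell\ge2$, and consists of two conjugate lines if $\ell=1$. So a real polynomial vanishing on a nonempty open subset of $\cC$ is divisible by $|w|^2$. If the polynomial is also harmonic, it is zero.

Let $S\subset W$ be a real analytic surface through $0$. Let $P$ be its tangent plane and $\II$ its second fundamental form at $0$, and set $z=e_0+ie_1$ for an orthonormal basis $e_0,e_1$ of $P$. By the Morse lemma, the complexification of $S$ meets $\cC$ near $0$ in two conjugate smooth curves, the \emph{null curves} of $S$. One of them has the form
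\begin{equation}\label{nullcurve}
\gamma(\tau)=\tau z+\tau^2z'+\cdots,\qquad 2z'\equiv\II(z,z)\mod P_\C.
\end{equation}

\begin{lemma}\label{obstruction}
Suppose that a covariant $F$ is smooth along each member of a nonempty family of such surfaces, but does not extend smoothly to $0$. Then some nonzero harmonic covariant vanishes on the null curves of all these surfaces.
\end{lemma}

\begin{proof}
Lemma \ref{line}(c) gives $h=|w|^2\,(|w|^{2m-2}F-R)$, and the second factor is smooth along each surface. Take Taylor series on the surface and substitute a null curve.
\end{proof}

We call the plane $P$ \emph{full} if $\fl_\C z+\C z=z^\perp$, which is the tangent space of $\cC$ at $z$. If the identity component $L_0$ does not act as $\Sp(1)$, we call $S$ \emph{nondegenerate} if $P$ is full. The following lemma, proved in Section 6, provides full planes.

\begin{lemma}\label{full}
Suppose that $L_0$ does not act as $\Sp(1)$. Then the stabilizer of $e$ in $L_0$ has a unique irreducible summand $\fp_1\subset e^\perp$ of largest dimension, and every plane through $e$ which is not orthogonal to $\fp_1$ is full.
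\end{lemma}

If $L_0$ acts as $\Sp(1)$, then $W_\C$ is the space of complex $2\times2$ matrices, $|w|^2=\det w$, and the complexified group $\mathrm{SL}(2,\C)$ acts by left multiplication. The orbit of a nonzero null vector consists of all matrices with the same kernel. Hence $\fl_\C z$ has dimension two and contains $z$, so no plane is full, and $\fl_\C z+P_\C$ is a hyperplane. In this case we call $S$ \emph{nondegenerate} if
\begin{equation}\label{twist}
\II(z,z)\notin\fl_\C z+P_\C.
\end{equation}
In both cases nondegeneracy is an open condition on the 2-jet of $S$.

\begin{proposition}\label{surface}
A covariant which is smooth along a nondegenerate surface extends smoothly to $0$.
\end{proposition}

\begin{proof}
Otherwise there is a harmonic covariant $h\neq0$ vanishing on the curve \eqref{nullcurve}. The complex zero set of any harmonic covariant is invariant under $\exp(\fl_\C)$.

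Suppose that $P$ is full, and let $h_d$ be the nonzero homogeneous part of $h$ of lowest degree. Then $h_d(z)=0$, so $h_d$ vanishes on the image of $(\lambda,Z)\mapsto\lambda\exp(Z)z$. Since $P$ is full, this image contains an open subset of $\cC$. Hence $h_d=0$, a contradiction.

In the $\Sp(1)$ case, the orbit of a nonzero null vector contains its nonzero multiples. So $h$ also vanishes on the curve $\gamma(\tau)/\tau=z+\tau z'+\cdots$, which lies in $\cC$, and thus on the image of $(Z,\tau)\mapsto\exp(Z)\gamma(\tau)/\tau$. The differential of this map at the origin has image $\fl_\C z+\C z'$, which by \eqref{twist} has dimension $3=\dim\cC$. Hence $h=0$, again a contradiction.
\end{proof}

\subsection{A neighborhood of a wall}

We return to the action of $K$ on $V$. Let $y$ lie on a wall, and set $L=K_y$ and $W=W_y$. Then $\nu_y=N\oplus W$, where the fixed space $N$ has dimension $k-1$. Let $\fq$ be the orthogonal complement of $\fl$ in $\fk$.

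For small $u\in N$, the point $y+u$ lies on the same wall and has stabilizer $L$, and $W_{y+u}$ is the normal space of the wall at this point. The orthogonal projection $\tau_u\colon W\to W_{y+u}$ is an equivariant isomorphism, hence a homothety, and it is analytic in $u$. We use the analytic chart
$$\fq\times N\times W\to V,\qquad(Y,u,w)\mapsto\exp(Y)(y+u+\tau_uw)$$
near $y$, and denote by $\pi=(u,w)$ the last two coordinates. The differential $d\pi_y$ is the orthogonal projection onto $N\oplus W$, and the regular points are those with $w\neq0$. For a covariant $F$, set $\tilde F(u,w)=F(y+u+\tau_uw)$. This is a family of covariants of $L$, and
\begin{equation}\label{gauge}
F=\exp(Y)\cdot(\tilde F\circ\pi).
\end{equation}

\begin{proposition}\label{wall}
Let $x$ be regular, let $y\in\nu=\nu_x$ be a simple wall point, and let $F$ be a covariant which is smooth along $\nu$.
\begin{itemize}
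\item[(a)] If $\ell=0$, or if $F$ satisfies the vanishing conditions of Theorem \ref{B} at the wall points near $y$, then $y\in\Omega(F)$.
\item[(b)] If $\ell\ge1$, there is an open set $\mathcal G_y\subset V\times V$ of full measure, independent of $F$, with the following property. If $(v_1,v_2)\in\mathcal G_y$ and $\Psi(p,s)=p+sv_1+s^2v_2$, and if $F\circ\Psi$ extends smoothly near $(y,0)\in\nu\times\R$, then $y\in\Omega(F)$. Unless the wall has type $\Sp(1)$, membership in $\mathcal G_y$ does not depend on $v_2$.
\end{itemize}
\end{proposition}

\begin{proof}
Since $\nu\cap\fk y=0$, the map $\pi$ embeds a neighborhood of $y$ in $\nu$. We claim that the image contains a neighborhood of the origin in $N\times\{0\}$. The function $Y\mapsto\langle x,\exp(Y)y\rangle$ on $\fq$ has a critical point at $0$. Its Hessian is $-\beta_x$, see \eqref{beta}, which is nondegenerate since $y$ is simple. Hence, for small $u$, the function $Y\mapsto\langle x,\exp(Y)(y+u)\rangle$ has a unique critical point $Y(u)$ near $0$. As $Y$ is a local coordinate on the orbit of $y+u$, we get from \eqref{crit} that $\exp(Y(u))(y+u)\in\nu$. This point is mapped to $(u,0)$, which proves the claim. It also shows that the simple wall points form a $(k-1)$-dimensional submanifold of $\nu$.

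Near the origin, $\pi(\nu)$ is therefore a smooth family of regular curves through $0\in W$, parametrized by $u\in N$, and $d\pi_y(\nu)=N\oplus\R e$ for a unit vector $e\in W$. By \eqref{gauge}, $\tilde F$ is smooth along $\pi(\nu)$, so Lemma \ref{line} applies to $\tilde F$. The vanishing conditions at $y+u$ are those in Lemma \ref{line}(b), since $\tau_u$ is an equivariant homothety. This proves (a).

For (b), let $\bar v_1$ be the component of $v_1$ in $W$, and assume that $\bar v_1\notin\R e$. Then $\pi\circ\Psi$ is an immersion at $(y,0)$. Its local image $\tilde S$ contains a neighborhood of the origin in $N\times\{0\}$, and is hence an analytic family of surfaces $S_u\subset W$ through $0$. The tangent plane $P$ of $S_0$ is spanned by $e$ and $\bar v_1$. Let $\mathcal G_y$ be the open set of those $(v_1,v_2)$ for which $\bar v_1\notin\R e$ and $S_0$ is nondegenerate.

For such a pair, $S_u$ is nondegenerate for all small $u$. If $F\circ\Psi$ is smooth, then by \eqref{gauge} the covariant $\tilde F(u,\cdot\,)$ is smooth along $S_u$. By Proposition \ref{surface} it extends smoothly for each $u$, and by Lemma \ref{line}(b) we obtain $y\in\Omega(F)$.

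It remains to show that $\mathcal G_y$ has full measure. If the wall is not of type $\Sp(1)$, then nondegeneracy depends only on $P$, and by Lemma \ref{full} it holds whenever $\bar v_1$ is not orthogonal to $\fp_1$.

If the wall is of type $\Sp(1)$, fix $v_1$ with $\bar v_1\notin\R e$. The tangent space of $\tilde S$ at the origin is $N\oplus P$, and the second fundamental form $\II$ of $S_0$ is the restriction to $P$ of that of $\tilde S$. Up to terms of third order in $(p-y,s)$,
$$\pi(p+sv_1+s^2v_2)=\pi(p+sv_1)+s^2\,d\pi_y(v_2).$$
So $\II(z,z)$ differs from its value for $v_2=0$ by $2\,ds(z)^2\,v_2^\perp$, where $v_2^\perp$ is the component of $v_2$ in $W\cap P^\perp$. Here $ds(z)\neq0$, since $ds$ is a nonzero real linear form on $P$. The space $W\cap P^\perp$ spans $W_\C/P_\C$ over $\C$, so it is not contained in the hyperplane $\fl_\C z+P_\C$. Thus the vectors $v_2$ for which \eqref{twist} fails lie in a proper affine subspace.
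\end{proof}

\section{Examples}

\begin{center}{\bf Example 1}\end{center}
\smallskip

Let $G=\Sp(1)\times\SU(3)$, let $K\simeq\Sp(1)$ be the graph of $\Ad\colon\Sp(1)\to\SO(3)\subset\SU(3)$, and let $V=\QH$. We can take $\fm=\mathfrak{su}(3)\simeq\R^3\oplus S^2_0\R^3$. Then $\mu=4$, and by Theorem \ref{C} five planes are needed on this 12-dimensional manifold.

Here is a metric that passes the test on the three planes spanned by $1$ and one of $i,j,k$. Let $\sigma\in S^2\fm^*$ vanish on each of the two summands of $\fm$, and pair them by
$$\sigma(a,A)=a_1A_{23}+a_2A_{31}+a_3A_{12},\qquad a\in\R^3,\ A\in S^2_0\R^3.$$
Under $K$, the form $\sigma$ transforms like the harmonic cubic $x_1x_2x_3$. For an $\Ad_K$ invariant inner product $Q$ on $\fm$ and small $t$, consider the invariant metric given along $c(t)=t\cdot1$ by
$$g=dt^2+t^2g_{\Sph^3}+Q+t^4\sigma.$$
The element $e^{i\theta}$ rotates $\R^3$ by $2\theta$ about the first axis, so it maps $\sigma$ to $\cos(4\theta)\,\sigma+\sin(4\theta)\,\sigma'$ for some $\sigma'$. Since $t^4\cos4\theta$ and $t^4\sin4\theta$ are polynomials, $g$ is smooth along the plane spanned by $1$ and $i$. By symmetry the same holds for $j$ and $k$.

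But the operator in \eqref{Ud} is the Casimir operator of $\Sp(1)$, with eigenvalue $d(d+2)$ on $S^d\C^2$, and the harmonic cubics form a real form of $S^6\C^2$. Thus $\sigma\in U_6$. By Lemma \ref{line}(b) its coefficient would have to be $O(t^6)$, so $g$ is not smooth.

\bigskip
\begin{center}{\bf Example 2}\end{center}
\smallskip

Let $K=S^1$ act on $\C^m$, or $K=\Sp(1)$ on $\QH^m$, by scalar multiplication, with $m\ge2$. These representations are not polar and have no walls. Their centralizers are transitive on the unit sphere, so every $x\neq0$ is generic. By Theorem \ref{A}, an invariant metric which is smooth away from $G/K$ extends smoothly if and only if it is smooth along $\R\oplus\C^{m-1}$, respectively $\R\oplus\QH^{m-1}$.

\bigskip
\begin{center}{\bf Example 3}\end{center}
\smallskip

If $U$ is the trivial representation, only $d=0$ occurs in Theorem \ref{B}. Hence, for any representation and generic $x$, an invariant function which is smooth on $\Vr$ extends smoothly if and only if it does so along $\nu_x$.

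Regularity of $x$ is not enough here. Let $S^1$ act on $\C^2$ with weights $1$ and $2$. The point $x=(1,0)$ is regular, and $\nu_x=\R\oplus\C$. The invariant function $\operatorname{Re}(\bar z_1^2z_2)/|z_1|^2$ is smooth on $\Vr=\{z_1\ne0\}$ and equals $\operatorname{Re}z_2$ along $\nu_x$. But it has no continuous extension.

\section{Proof of Theorems A and B}

Let $x$ be generic, which by Lemma \ref{generic} excludes only a null set, and let $\nu=\nu_x$. By Proposition \ref{hartogs}, a covariant $F$ which is smooth along $\nu$ extends smoothly to $V$ as soon as $\Omega(F)$ contains $\cH^{k-1}$-almost every simple wall point of $\nu$.

\subsection{Theorem B}
If $F$ is smooth, the vanishing conditions follow from Lemma \ref{line}(b), applied to $F(y+\,\cdot\,)$ on $W_y$. Conversely, if they hold and $F$ is smooth along $\nu$, then $\Omega(F)$ contains every simple wall point by Proposition \ref{wall}(a).

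\subsection{The submanifolds in Theorem A}
Each of them contains $\nu$. If $F$ is smooth along $\nu$, then by Proposition \ref{wall}(a) the simple points on non-singular walls lie in $\Omega(F)$. This proves (a).

The simple points of $\nu$ on singular walls form a $(k-1)$-dimensional manifold. The chart in Section 3.3 depends smoothly on $y$, so the set of triples $(y,v_1,v_2)$ with $(v_1,v_2)\in\mathcal G_y$ is open. By Fubini's theorem, almost every pair $(v_1,v_2)$ belongs to $\mathcal G_y$ for almost every $y$. If no wall has type $\Sp(1)$, the same is true for $(v_1,0)$ with almost every $v_1$. Proposition \ref{wall}(b) now gives (b) and (c).

The sets in (b) and (c) are closed analytic submanifolds of dimension $k+1$. Indeed, in (b) we have $n-k\ge1$ and may assume that $v_1\notin\nu$. In (c) we have $n-k\ge3$ and may assume that $v_1,v_2$ are independent modulo $\nu$.

\subsection{The lower bounds in Theorem A}
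Fix a $K$ invariant inner product $g_0$ on $\fm\oplus V$. As a constant covariant, it defines a smooth metric on $M$. Let $S\subset V$ be a closed real analytic submanifold.

Suppose first that $\dim S<k$. The map $K\times S\to V$ has rank less than $n$, so $KS$ is a closed null set. Choose regular points $p_j\notin KS$ with $|p_{j+1}|<|p_j|/2$. Choose invariant bump functions $\chi_j\ge0$ with $\chi_j(p_j)=1$, supported in $\Vr\setminus KS$ and in disjoint thin spherical shells. The metric $(1+\sum\chi_j)\,g_0$ is smooth along $S$, but has no continuous extension to $0$.

Now suppose that $\dim S\le k$ and that there is a singular wall $\Sigma$. Let $T$ be an invariant tubular neighborhood of $\Sigma$, and for $p\in T$ let $w(p)$ be the normal vector from $\Sigma$ to $p$. The map $w\colon T\to V$ is analytic and equivariant. On $T\setminus\Sigma$ consider the positive semidefinite covariant
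$$\Pi=\frac{w\otimes w}{|w|^2}\in S^2V\simeq S^2V^*\subset U.$$
Since $\ell\ge1$, it has no continuous extension to any point of $\Sigma$.

Let $\mathcal B\subset S\cap\Sigma$ be the set of points near which $\Pi$ is not smooth along $S$. It is closed in $T$. On a component of $S\cap T$ where $w$ vanishes identically, we can extend $\Pi$ by $0$. Near any other point of $S\cap T$ write $w|_S=\lambda\,w'$, where $\lambda$ is the greatest common divisor of the components of $w|_S$ in the factorial ring of analytic germs. The components of $w'$ have no common factor, so their common zero set has codimension at least two in $S$. Off this set, $w'\otimes w'/|w'|^2$ is a smooth extension of $\Pi$ along $S$. Hence $\mathcal B$ is contained in a countable union of submanifolds of dimension at most $k-2$.

Since $\Sigma/K$ is a manifold of dimension $k-1$, some orbit $O\subset\Sigma$ is disjoint from $\mathcal B$. Choose an invariant smooth function $\chi\ge0$, equal to $1$ near $O$, with compact support in $T\setminus\mathcal B$. The metric $g_0+\chi\Pi$ is smooth along $S$, but has no continuous extension to $O$. This completes the proof of Theorem \ref{A}. \qed

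\section{Actions on spheres}

By the classification of transitive actions on spheres, the image of $L_0$ in $\SO(W)$ is either $\Sp(1)$ acting on $\QH$ or one of the groups in the following table. For the isotropy representations, see \cite{Zi}. The last column is the summand $\fp_1$, and the table shows that it is unique.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|l|c|c|}
\hline
&group&$e^\perp$&$\fp_1$\\ \hline\hline
1&$\SO(m)$ with $m\ge2$, $\mathrm G_2$, $\Spin(7)$&irreducible&$e^\perp$\\ \hline
2&$\UG(m)$ with $m\ge2$, $\SU(m)$ with $m\ge3$&$\R\oplus\C^{m-1}$&$\C^{m-1}$\\ \hline
3&$\Spin(9)$&$\R^7\oplus\R^8$&$\R^8$\\ \hline
4&$\Sp(m)$, $\Sp(m)\UG(1)$, $\Sp(m)\Sp(1)$ with $m\ge2$&$\R^3\oplus\QH^{m-1}$&$\QH^{m-1}$\\ \hline
\end{tabular}
\end{center}

In cases 2, 3 and 4, the orthogonal complement of $\fp_1$ in $W$ is the complex, octonionic or quaternionic line through $e$.

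\begin{proof}[Proof of Lemma \ref{full}]
We may replace $L$ by the image of $L_0$. Let $z=e+ie_1$, where $e_1\in e^\perp$ is a unit vector not orthogonal to $\fp_1$. We need to show that the complex vector space $\mathcal Q=z^\perp/(\fl_\C z+\C z)$ is zero.

The nonzero null vectors are the positive multiples of the points of the Stiefel manifold $\mathcal V$ of orthonormal pairs. So $z^\perp=T_z\mathcal V\oplus\R z$, and $\mathcal Q$ is a quotient of $T_z\mathcal V/\fl z$. Since $L$ is transitive on $\Sph^\ell$, the latter is isomorphic to the normal space $\mathcal N$ of the orbit $He_1$ in the unit sphere of $e^\perp$. These maps commute with the stabilizer $H_{e_1}$. The real dimension of $\mathcal Q$ is even. Hence $\mathcal Q=0$ whenever $\mathcal N$ is zero, or is irreducible of odd dimension.

In case 1, the group $H$ is transitive on the unit sphere of $e^\perp$ or this sphere is finite, so $\mathcal N=0$. In case 2, it is transitive on the unit sphere of $\C^{m-1}$, and $\dim\mathcal N=1$.

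In case 3, the group $H=\Spin(7)$ is transitive on $\Sph^6\times\Sph^7\subset\R^7\oplus\R^8$, since $\Spin(6)=\SU(4)$ is transitive on $\Sph^7$. If both components of $e_1$ are nonzero, then $\dim\mathcal N=1$. If $e_1\in\R^8$, then $H_{e_1}=\mathrm G_2$ acts irreducibly on $\mathcal N=\R^7$.

In case 4 it suffices to treat $\Sp(m)$. Here $W_\C=\C^{2m}\otimes\C^2$, the complexified quaternions act on the second factor, and the quadratic form of a pair $(a,b)\in\C^{2m}\oplus\C^{2m}$ is a multiple of the symplectic product of $a$ and $b$. If the two components of $z$ were linearly dependent, then $z$ and $\bar z$ would generate a module of complex dimension at most four over the complexified quaternions. Then $e_1$ would lie in the quaternionic line through $e$, which is excluded. By Witt's theorem, the independent pairs with symplectic product zero form a single orbit of $\Sp(2m,\C)$. This orbit is open in $\cC$, so $\fl_\C z=z^\perp$.
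\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
We apply Section 3 with $L=K$ and $W=V$.

(a) The first claim follows from Lemma \ref{full} and Proposition \ref{surface}. The remaining planes occur only in cases 2, 3 and 4, and they lie in the complex, octonionic or quaternionic line $\Lambda(e)=\fp_1^\perp$. For $w\neq0$, let $\Pi(w)\in S^2V^*\subset U$ be the form given by orthogonal projection onto the line $\Lambda(w)$ through $w$. The summand $\fp_1$ is determined by $K_0$ and the base point, so $\Pi$ is equivariant under all of $K$. It is constant on $\Lambda(e)\setminus\{0\}$ and homogeneous of degree $0$, but not constant. Hence $g_0+\Pi$ is smooth along all the remaining planes, and has no continuous extension to $0$.

(b) Identify $V_\C$ with the $2\times2$ matrices and $e$ with the identity. The representation $U_\C$ is a sum of copies of $S^d\C^2$ with $d\le2\mu$, and $d=2\mu$ occurs. The operator in \eqref{Ud} acts on $S^d\C^2$ as $d(d+2)$. By Lemma \ref{harm}, the harmonic covariants with values in $S^d\C^2$ are therefore the maps $h_\xi(q)=S^d(q)\,\xi$ with $\xi\in S^d\C^2$. On a null vector $q=a\otimes b$, with $a\in\C^2$ and $b\in(\C^2)^*$, we get
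$$h_\xi(a\otimes b)=\xi(b)\,a^d,$$
where $\xi$ is viewed as a binary form of degree $d$ on $(\C^2)^*$.

The plane spanned by $1$ and a unit vector $v\in\mathfrak{su}(2)$ has the null vectors $1\pm iv$, whose kernels are the two eigenlines of $v$. Either eigenline determines $v$ up to sign. So $m$ distinct planes give $2m$ distinct points $[b]$ on the projective line, and $h_\xi$ vanishes on all their null lines if and only if $\xi$ vanishes at these points. A nonzero $\xi$ with this property exists if and only if $2m\le d$.

If $m>\mu$, Lemma \ref{obstruction} shows that the planes detect smoothness. If $m\le\mu$, there is a nonzero harmonic covariant $h$ of degree $2\mu$ vanishing on all their null lines. These lines come in conjugate pairs, so we may take $h$ real. Then $h/|q|^2$ is polynomial on each of the planes and bounded near $0$. It is homogeneous and not a polynomial, hence not smooth. For a radial cutoff function $\chi$ equal to $1$ near $0$ and small $\epsilon>0$, the metric $g_0+\epsilon\chi\,h/|q|^2$ is smooth along the $m$ planes, but does not extend smoothly.
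\end{proof}

\begin{remark}
Suppose only that $K_0$ acts on $V$ as $\Sp(1)$. A covariant takes values in the subspace of $U$ fixed by the kernel of this action, and $\Sp(1)$ acts on that subspace. By the same argument, $m$ distinct planes through $c$ suffice as soon as $2m$ exceeds its largest weight. Together with part (a), this recovers the criterion of \cite{VZ1} in terms of all planes through $c$.
\end{remark}

\begin{thebibliography}{KNV}

\bibitem[Br]{Br} G.~Bredon, \emph{Introduction to compact transformation groups}, Academic Press, 1972.

\bibitem[Da]{Da} J.~Dadok, \emph{On the $C^\infty$ Chevalley's theorem}, Adv. Math. \textbf{44} (1982), 121--131.

\bibitem[De]{De} N.~Dencker, \emph{Preparation theorems for matrix valued functions}, Ann. Inst. Fourier \textbf{43} (1993), 865--892.

\bibitem[EW]{EW} J.-H.~Eschenburg and M.~Wang, \emph{The initial value problem for cohomogeneity one Einstein metrics}, J. Geom. Anal. \textbf{10} (2000), 109--137.

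\bibitem[KNV]{KNV} S.~Khoroshkin, M.~Nazarov and E.~Vinberg, \emph{A generalized Harish-Chandra isomorphism}, Adv. Math. \textbf{226} (2011), 1168--1180.

\bibitem[LT]{LT} A.~Lytchak and G.~Thorbergsson, \emph{Curvature explosion in quotients and applications}, J. Differential Geom. \textbf{85} (2010), 117--139.

\bibitem[Me]{Me} R.~Mendes, \emph{Extending tensors on polar manifolds}, arXiv:1308.2412.

\bibitem[PT]{PT} R.~Palais and C.-L.~Terng, \emph{A general theory of canonical forms}, Trans. Amer. Math. Soc. \textbf{300} (1987), 771--789.

\bibitem[VZ1]{VZ1} L.~Verdiani and W.~Ziller, \emph{Smoothness conditions in cohomogeneity one manifolds}, Transform. Groups \textbf{27} (2022); arXiv:1804.04680.

\bibitem[VZ2]{VZ2} L.~Verdiani and W.~Ziller, \emph{Initial value problems on cohomogeneity one manifolds, I}, arXiv:2412.06058.

\bibitem[Wh]{Wh} H.~Whitney, \emph{Differentiable even functions}, Duke Math. J. \textbf{10} (1943), 159--160.

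\bibitem[Zi]{Zi} W.~Ziller, \emph{Homogeneous Einstein metrics on spheres and projective spaces}, Math. Ann. \textbf{259} (1982), 351--358.

\end{thebibliography}

\end{document}
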